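\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ida}{\mathfrak{a}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Localization, involutions, and the five halves theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

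\begin{abstract}
We show that if the fixed components of a non-bounding involution on a closed $m$-manifold have dimensions between $n-d$ and $n$, then $m \le 2n+\binom{d}{2}$. For $d\ge 3$ the largest possible value of $m-2n$ has order $\min\{d^2,(nd^2)^{1/3}\}$, which interpolates between theorems of Kosniowski--Stong and Boardman. For fixed sets $F^n \sqcup F^j$, we find the best bound when $n-j$ is odd or equal to two, and we show that the bound known for small $j$ fails in general.
\end{abstract}

\maketitle

\section{Introduction}

An involution which does not bound cannot have a small fixed set. Let $T$ be a smooth involution on a closed $m$-manifold $M$, let $F^k$ be the union of the $k$-dimensional components of its fixed set, and let $n$ be the largest dimension which occurs. Suppose that $(M,T)$ does not bound in unoriented equivariant cobordism. Boardman's five halves theorem \cite{Boardman1,Boardman2}, in the form given in \cite{KS}, states that $m \le 5n/2$. Kosniowski--Stong \cite{KS} proved that $m \le 2n$ if all fixed components have the same dimension. Both bounds are attained.

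This raises the problem of how the best bound depends on the set of dimensions which occur. It has been studied in a series of papers beginning with Pergher--Stong \cite{PS}, which we discuss in Section \ref{TwoIntro}. See also Haution \cite{Haution} for the five halves theorem in algebraic cobordism. In this article we treat two forms of the problem.

First, we allow all dimensions in an interval, and determine the largest value of $m-2n$ up to an absolute constant factor.

Second, we allow exactly two dimensions $n$ and $j$. We find the best bound when $n-j$ is odd or equal to two. When $n-j$ is a large power of two, we show that the answer can be much larger than the known cases suggest.

\subsection{Dimensions in an interval}

Our first result says that the constant $5/2$ can be replaced by $2$, at the cost of an error which does not depend on $n$.

\begin{thm} \label{QuadraticIntro}
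Let $(M^m,T)$ be an involution which does not bound, and whose fixed components have dimensions in $[n-d,n]$. Then
\begin{equation*}
m \le 2n+\binom{d}{2}.
\end{equation*}
\end{thm}

The case $d=0$ is the theorem of Kosniowski--Stong, and the case $d=1$ is due to Pergher--Figueira \cite{PF}. The bound is attained for $d \le 2$ and $n \ge 6$.

The powers of Boardman's five-dimensional example have $m-2n=d/2$, so one might expect the true error to be linear in $d$. This is not the case. Let $\varepsilon(n,d)$ be the largest value of $m-2n$ among the involutions in Theorem \ref{QuadraticIntro}, and define
\begin{equation*}
G(n,d) = \min\{d^2,(nd^2)^{1/3}\}.
\end{equation*}

\begin{thm} \label{OrderIntro}
For all $3 \le d \le n$, we have
\begin{equation*}
2^{-11}\,G(n,d) \le \varepsilon(n,d) \le 6\,G(n,d).
\end{equation*}
\end{thm}

Thus the error in Theorem \ref{QuadraticIntro} has the correct order when $n \ge d^4$. At the other extreme we have $G(n,n)=n$, in agreement with the five halves theorem. We have not tried to optimize the constants.

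\subsection{Two dimensions} \label{TwoIntro}

For $0 \le j<n$, let $m(n,j)$ be the largest dimension of a closed manifold with an involution fixing $F^n \sqcup F^j$, where neither of the two normal bundles bounds. For $d=2^pq$ with $q$ odd, the \textit{Stong--Pergher number} is
\begin{equation*}
\M(d) =
\begin{cases}
2d+p-q+1, & p \le q, \\
2d+2^{p-q}, & p \ge q.
\end{cases}
\end{equation*}
Pergher--Stong \cite{PS} proved that $m(n,0)=\M(n)$. Multiplying their examples by the twist involution on the square of a non-bounding $j$-manifold gives $m(n,j) \ge \M(n-j)+2j$ for $j \ne 1,3$. The opposite inequality
\begin{equation} \label{Pattern}
m(n,j) \le \M(n-j)+2j
\end{equation}
is known for $j=1$ by Kelton \cite{Kelton}, for $j=2$ by Figueira--Pergher \cite{FP1,FP2}, for $j=3$ by Barbaresco--Desideri--Pergher \cite{BDP} and Barbaresco--Pergher \cite{BP}, and for $j=n-1$ by \cite{PF}. Nath--Nath \cite{NN} study the case $j=4$. For general $j$, Desideri--Pergher \cite{DP} give a bound which also depends on the cobordism class of $F^j$; see also \cite{Moura}. We prove \eqref{Pattern} for every $j$ in the following cases.

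\begin{thm} \label{ExactIntro}
If $n-j$ is odd, then $m(n,j)=n+j+1$. If $n-j=2$, then $m(n,j) \le 2n+1$, with equality for $j \ne 1,3$.
\end{thm}

The inequality \eqref{Pattern} fails at the first gap $n-j$ which is not covered by this theorem.

\begin{thm} \label{FourIntro}
If $n-j=4$ and $j$ is sufficiently large, then
\begin{equation*}
m(n,j) \ge 2n+3 = \M(4)+2j+1.
\end{equation*}
\end{thm}

For a gap $d=2^p\ge 2$, the right-hand side of \eqref{Pattern} is $2n+d/2$. In fact, the two endpoints of the interval $[n-d,n]$ achieve almost as much as the whole interval.

\begin{thm} \label{PowerIntro}
There is an absolute constant $C$ with the following property. If $d=2^p$ with $p \ge 2$, and $j=n-d$ is a non-negative integer other than $1$ and $3$, then
\begin{equation*}
2^{-C\sqrt{p\log p}}\,G(n,d) \le m(n,j)-2n \le 6\,G(n,d).
\end{equation*}
In particular, $m(n,j)=2n+d^{2-o(1)}$ as $p\to\infty$, uniformly for $n \ge d^4$.
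\end{thm}

We do not determine the exact value of $m(n,j)$ for even gaps greater than two.

\subsection{Localization and counting}

The localization formula of \cite{KS} attaches a power series to any collection of bundles. The bundles are the fixed data of an $m$-dimensional involution exactly when this series vanishes to order $m$. We recall this in Section \ref{LocalizationSection}. In Section \ref{UpperSection} we bound the order of vanishing, using a variant of Jacobi's determinantal formula for Schur functions, followed by a descent which takes square roots of the fixed data.

The lower bounds in Sections \ref{IntervalSection} and \ref{PowerSection} come from showing that there are more bundles than linear conditions on them. For two dimensions this only succeeds inside a carefully chosen subring. Its generators are modeled on the $\Theta^k$-structures of Ando--Hopkins--Strickland \cite{AHS}, and their degrees follow the pattern in Stong's calculation of the cohomology of the connective covers of $BO$ \cite{Stong}. No results of these two papers are needed.

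\subsection{AI usage}

This article was written by an AI system. No computer calculations were used. The numerical estimates in Section \ref{FourSection} can be checked with a calculator.

\section{Localization in unoriented cobordism} \label{LocalizationSection}

\subsection{The localization formula}

All cohomology has coefficients in $\F$. For a power series $H$ with constant term $1$ and a virtual real bundle $V$, we write $H(V)$ for the multiplicative class which takes the value $H(w_1(L))$ on a line bundle $L$.

Let $\F[c]=\F[c_1,c_2,\dots]$ with $\deg c_i=i$, and let $\Lambda$ be its completion by degree. For $y \in \Lambda$, let $v(y)$ be the lowest degree occurring in $y$. We call the part of $y$ in that degree its \textit{leading term}, and we put $\Lambda^{>D}=\{y : v(y)>D\}$. Define
\begin{equation*}
Q(x)=1+\sum_{i \ge 1} c_ix^i \hspace{0.5cm}\text{and}\hspace{0.5cm} I=\{i \ge 1 : i+1 \text{ is not a power of } 2\}.
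\end{equation*}
By Thom \cite{Thom}, the map $[M] \mapsto \int_M Q(TM)$ embeds the unoriented cobordism ring $\Nn_*$ in $\F[c]$. Its image is a polynomial ring with one generator in each degree $i \in I$, congruent to $c_i$ modulo decomposables.

Let $\B=\Nn_*(BO)$ be the cobordism ring of closed manifolds $F$ with a stable bundle $\nu$, graded by $\dim F$. Let $\Pp=\F[a_1,a_2,\dots,b_1,b_2,\dots]$, where $a_i$ and $b_i$ have \textit{weight} $i$, and write $\wt X$ for the largest weight occurring in $X$. Put $A(x)=1+\sum a_ix^i$ and $B(x)=1+\sum b_ix^i$. By Conner--Floyd \cite{CF}, we have $\B \cong \Nn_* \otimes H_*(BO)$, and
\begin{equation*}
[F,\nu] \longmapsto \int_F A(TF)B(\nu)
\end{equation*}
embeds $\B$ in $\Pp$ as a graded subring. In particular, $\B$ is a domain. The \textit{fixed data} of an involution is $\fix(M)=\sum_k [F^k,\nu] \in \B$, where $\nu$ is the normal bundle. The involution bounds if and only if $\fix(M)=0$ \cite{CF}.

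Let $S$ be a variable of weight zero. Define a ring homomorphism $\ev \colon \Pp[S^{\pm 1}] \to \Lambda$ by
\begin{equation*}
\ev A(x)=Q(x), \hspace{0.8cm} \ev B(x)=\frac{Q(1+x)}{Q(1)(1+x)}, \hspace{0.8cm} \ev S=Q(1).
\end{equation*}
For $\xi=\sum_k \xi_k \in \B$ with $\xi_k\in\B_k$, we set
\begin{equation*}
J\xi=\ev\Bigl(\sum_k S^{-k}\xi_k\Bigr).
\end{equation*}
This is a form of Boardman's homomorphism \cite{Boardman1}. The next proposition is essentially contained in \cite{Boardman1,CF,KS}.

\begin{prop} \label{Realization}
\textup{(i)} For an involution on a closed $m$-manifold $M$, we have
\begin{equation*}
J\fix(M) \equiv [M] \mod \Lambda^{>m}.
\end{equation*}
In particular, $v(J\fix(M)) \ge m$.

\textup{(ii)} Let $\xi \in \bigoplus_{k \le n}\B_k$, and suppose that $v(J\xi) \ge m \ge 2n$. Then $\xi$ is the fixed data of an involution on a closed $m$-manifold, with $F^k$ empty whenever $\xi_k=0$.
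\end{prop}

\begin{proof}
Suppose that each $\xi_k$ is represented by a bundle $\nu$ of rank $m-k$ over $F^k$. Let $z_i$ and $y_l$ be the formal Stiefel--Whitney roots of $TF^k$ and $\nu$. The coefficient of $c_{\omega_1}c_{\omega_2}\dotsm$ in $Q(1)^mJ\xi$ is
\begin{equation} \label{KSFormula}
\sum_k \int_{F^k} \frac{f(z_1,\dots,z_k,1+y_1,\dots,1+y_{m-k})}{\prod_l (1+y_l)},
\end{equation}
where $f$ is the monomial symmetric polynomial indexed by $\omega$. The localization formula of \cite{KS} says that if $\xi=\fix(M)$ and $f$ is symmetric of degree at most $m$, then \eqref{KSFormula} equals the characteristic number $\int_M f(TM)$. This proves (i).

In (ii), such representatives exist because $m-k \ge k$. By \cite{CF}, the union of their sphere bundles bounds a free involution if all characteristic numbers of $\bigsqcup_k \RP(\nu)$ with its tautological line bundle $L$ vanish. Put $\theta=w_1(L)$. These numbers are
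\begin{equation*}
\sum_k\int_{\RP(\nu)} \theta^a f(z,\theta+y)=\sum_k \int_{F^k} [\theta^{-1}]\,\frac{\theta^af(z,\theta+y)}{\prod_l(\theta+y_l)},
\end{equation*}
where $f$ is symmetric and homogeneous of degree $m-1-a$, and we expand in powers of $\theta^{-1}$. By homogeneity the right-hand side equals \eqref{KSFormula}, which vanishes since $v(J\xi) \ge m$. Gluing the disc bundles to the free involution gives the result.
\end{proof}

\begin{exmp} \label{Examples}
We will use three standard families of fixed data.

(i) The twist involution on $F \times F$ has fixed data $[F,TF]$. Since $\Nn_r \neq 0$ for $r \ne 1,3$, for each such $r$ there is a nonzero $\gamma_r \in \B_r$ with $v(J\gamma_r)=2r$.

(ii) The linear involution on $\RP^{n+j+1}$ fixes $\RP^n \sqcup \RP^j$, with normal bundles $(j+1)L$ and $(n+1)L$. If $n-j$ is odd then neither bundle bounds, since one has a non-bounding base and the other has $w_1 \ne 0$. We let $\lambda_r\in\B_r\oplus\B_{r-1}$ be the fixed data of this involution on $\RP^{2r}$ with $(n,j)=(r,r-1)$, and put $\lambda_0=1$. Thus $v(J\lambda_r)=2r$, and $\lambda_1=1+\beta$ with $\beta=[\RP^1,L]=b_1$.

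(iii) Boardman's five-dimensional example has fixed data
\begin{equation*}
\zeta=1+\beta^2+[\RP^2,T\RP^2] \in \B_0 \oplus \B_2.
\end{equation*}
We have $v(J\zeta) \ge 5$, because $J\lambda_1^2$ and $J[\RP^2,T\RP^2]$ both have leading term $[\RP^2]^2$.
\end{exmp}

\subsection{Test polynomials}

We will need a version of \eqref{KSFormula} for elements of $\Pp$ which do not come from manifolds. For a symmetric polynomial $f$ in $N_0+N_1$ variables and an integer $k$, write
\begin{equation*}
f^{(k)}=f(z_1,\dots,z_{N_0-k},1+y_1,\dots,1+y_{N_1+k}).
\end{equation*}
The \textit{order} of a polynomial in $z$ and $y$ is the lowest total degree occurring in it. We call a polynomial \textit{bisymmetric} if it is symmetric in $z$ and in $y$ separately.

\begin{lem} \label{Test}
Let $X=\sum_k S^kX_k \in \Pp[S^{\pm 1}]$, where $X_0$ is nonzero of weight $n_0$, and let $N_0,N_1$ be sufficiently large. Suppose we are given a set of symmetric polynomials $f$ of degree at most $D$ such that
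\begin{enumerate}
\item[(i)] $f^{(k)}$ has order greater than $\wt X_k$ whenever $k \ne 0$ and $X_k\ne 0$;
\item[(ii)] the $f^{(0)}$ have order at least $n_0$, and their parts of degree $n_0$ span the bisymmetric forms of degree $n_0$.
\end{enumerate}
Then $v(\ev X) \le D$.
\end{lem}

\begin{proof}
Pair $\Pp$ with bisymmetric power series by making the monomials $a_\omega b_{\omega'}$ dual to the products $m_\omega(z)m_{\omega'}(y)$ of monomial symmetric polynomials. Then
\begin{equation*}
Q(1)^{N_1}\ev X=\sum_k \Bigl\langle X_k,\ \prod_{i=1}^{N_0-k}Q(z_i)\prod_{l=1}^{N_1+k}\frac{Q(1+y_l)}{1+y_l}\Bigr\rangle.
\end{equation*}
If $v(\ev X)>D$, taking coefficients gives
\begin{equation*}
\sum_k \Bigl\langle X_k,\ f^{(k)}\prod_l(1+y_l)^{-1}\Bigr\rangle=0
\end{equation*}
for every symmetric $f$ of degree at most $D$. For the given polynomials, only the term $k=0$ remains by (i). Then (ii) shows that the part of $X_0$ of weight $n_0$ vanishes, which is a contradiction.
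\end{proof}

\section{Upper bounds} \label{UpperSection}

\subsection{The quadratic bound}

From now on we write $u=x^2+x$. Let $\omega$ and $\omega'$ be partitions with at most $N_0$ and $N_1$ parts respectively. Let $\phi_1,\dots,\phi_{N_0+N_1}$ be the polynomials
\begin{equation*}
(x+1)u^{\omega_a+N_0-a} \quad (1 \le a \le N_0) \hspace{0.5cm}\text{and}\hspace{0.5cm} u^{\omega'_a+N_1-a} \quad (1 \le a \le N_1),
\end{equation*}
and define the symmetric polynomial
\begin{equation*}
f_{\omega,\omega'}=\frac{\det(\phi_a(x_b))}{\prod_{a<b}(x_a+x_b)}.
\end{equation*}

\begin{lem} \label{Determinant}
Let $h=N_0-N_1$ and $n_0=|\omega|+|\omega'|$. Then $f_{\omega,\omega'}$ has degree at most $2n_0+h(h+1)/2$, and $f_{\omega,\omega'}^{(k)}$ has order at least
\begin{equation*}
n_0+k(h-k)+\max\{k,0\}.
\end{equation*}
The part of $f_{\omega,\omega'}^{(0)}$ of degree $n_0$ is the product of Schur polynomials $s_\omega(z)s_{\omega'}(y)$.
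\end{lem}

\begin{proof}
The exponents of $u$ add up to $e=n_0+\binom{N_0}{2}+\binom{N_1}{2}$. Hence the degree is at most
\begin{equation*}
2e+N_0-\binom{N_0+N_1}{2}=2n_0+\frac{h(h+1)}{2}.
\end{equation*}
The polynomial $u$ has a simple zero at both $0$ and $1$, and $x+1$ vanishes only at $1$. After the substitution defining $f^{(k)}$, every term of the determinant evaluates at least $\max\{k,0\}$ of the first $N_0$ polynomials at an argument $1+y_l$. So the determinant has order at least $e+\max\{k,0\}$. The denominator has order exactly
\begin{equation*}
\binom{N_0-k}{2}+\binom{N_1+k}{2}=\binom{N_0}{2}+\binom{N_1}{2}-k(h-k).
\end{equation*}
This gives the bound on the order. For $k=0$, the terms of order $e$ are those in which the first $N_0$ polynomials are evaluated at the $z_i$. Their lowest parts add up to
\begin{equation*}
\det\bigl(z_b^{\omega_a+N_0-a}\bigr)\det\bigl(y_b^{\omega'_a+N_1-a}\bigr).
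\end{equation*}
The lowest part of the denominator is the product of the Vandermonde determinants in $z$ and in $y$, so the last statement is Jacobi's formula.
\end{proof}

The products $s_\omega(z)s_{\omega'}(y)$ with $|\omega|+|\omega'|=n_0$ span the bisymmetric forms of degree $n_0$. So the corresponding $f_{\omega,\omega'}$ satisfy condition (ii) of Lemma \ref{Test}. Together with Proposition \ref{Realization}(i), the following proves Theorem \ref{QuadraticIntro}.

\begin{prop} \label{Quadratic}
If $\xi \in \B_{n-d} \oplus \dots \oplus \B_n$ is nonzero, then $v(J\xi) \le 2n+\binom{d}{2}$. In particular, $J$ is injective.
\end{prop}

\begin{proof}
After lowering $n$ and $d$, we may assume that $\xi_n \ne 0$. Apply Lemma \ref{Test} to $X=\sum_{k=0}^d S^k\xi_{n-k}$ and the polynomials $f_{\omega,\omega'}$ with $n_0=n$ and $h=d-1$. For $1 \le k \le d$, the order of $f_{\omega,\omega'}^{(k)}$ is at least $n+k(d-k)>n-k$, so condition (i) holds.
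\end{proof}

\subsection{Odd gaps}

When the gap is odd, a linear polynomial distinguishes the two parts of the fixed set. We use it as an additional root.

\begin{proof}[Proof of Theorem \ref{ExactIntro}]
Let $d=n-j$ be odd, and let $X=\xi_j+S^{-d}\xi_n$, where $\xi_n+\xi_j$ is the fixed data and $\xi_j \ne 0$. Take $N_1=N_0+d$, and put
\begin{equation*}
\ell=x_1+\dots+x_{N_0+N_1}+N_1.
\end{equation*}
Writing $\sigma$ for the sum of all the $z_i$ and $y_l$, we have $\ell^{(0)}=\sigma$ and $\ell^{(-d)}=1+\sigma$. For $|\omega|+|\omega'|+a=j$, consider
\begin{equation*}
f=f_{\omega,\omega'}(x_1,\dots,x_{N_0+N_1},\ell,\dots,\ell)\cdot\ell^{\,a}(\ell+1)^{a+d+1}.
\end{equation*}
Here $\ell$ is repeated $d$ times, and $f_{\omega,\omega'}$ is formed with the pair $(N_1,N_1)$ in place of $(N_0,N_1)$. The degree of $f$ is at most $2j+d+1$.

In both $f^{(0)}$ and $f^{(-d)}$, exactly $N_1$ of the arguments of $f_{\omega,\omega'}$ have constant term $0$, and the other $N_1$ have constant term $1$. By the case $k=0$ of Lemma \ref{Determinant}, the order of $f^{(-d)}$ is therefore at least $j+d+1>n$. Likewise $f^{(0)}$ has order at least $j$, and its part of degree $j$ is
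\begin{equation*}
s_\omega(z,\sigma,\dots,\sigma)\,s_{\omega'}(y)\,\sigma^a.
\end{equation*}
These span the bisymmetric forms of degree $j$, because the homogeneous parts of $\prod(1+z_i)$ are polynomials in $\sigma$ and those of $(1+\sigma)^d\prod(1+z_i)$. Lemma \ref{Test} gives $m \le n+j+1$. Equality holds for Example \ref{Examples}(ii).

For $d=2$ the upper bound is Theorem \ref{QuadraticIntro}. If $j \ne 1,3$, it is attained by applying Proposition \ref{Realization}(ii) to $\zeta\gamma_j$.
\end{proof}

\subsection{Taking square roots} \label{RootSection}

For real $n,d \ge 0$, let $g(n,d)$ be the supremum of
\begin{equation*}
v(\ev X)-2\wt X
\end{equation*}
over all nonzero $X \in \Pp[S]$ of weight at most $n$ and of degree at most $d$ in $S$. By Proposition \ref{Realization}(i), we have $\varepsilon(n,d) \le g(n,d)$.

\begin{lem} \label{Base}
We have $g(n,d) \le d(d+1)/2$.
\end{lem}

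\begin{proof}
We may assume that $d$ is an integer. Write $X=\sum_{k=0}^d S^kX_k$. Among the indices with $X_k \ne 0$ which maximize $\wt X_k+(k-d/2)^2$, let $k_0$ be the smallest. Put $n_0=\wt X_{k_0}$ and $h=d-2k_0$. Then
\begin{equation*}
\wt X_{k_0+k} \le n_0+k(h-k),
\end{equation*}
with strict inequality for $k<0$. Lemmas \ref{Test} and \ref{Determinant}, applied to $S^{-k_0}X$, give $v(\ev X) \le 2n_0+h(h+1)/2$. The result follows since $|h| \le d$.
\end{proof}

For $\varphi \in x\F[x]$, let $\partial_\varphi$ be the continuous derivation of $\Lambda$ with $\partial_\varphi Q(x)=\varphi(x)Q(x)$. It lowers $v$ by at most $\deg\varphi$. It lifts along $\ev$ to the derivation of $\Pp[S]$ given by
\begin{equation*}
\partial_\varphi A(x)=\varphi(x)A(x), \hspace{0.5cm} \partial_\varphi B(x)=(\varphi(1+x)+\varphi(1))B(x), \hspace{0.5cm} \partial_\varphi S=\varphi(1)S.
\end{equation*}
These derivations commute, are additive in $\varphi$, and satisfy $\partial_\varphi^2=\partial_{\varphi^2}$. If $u^r$ divides $\varphi$ with $r \ge 1$, then $\partial_\varphi$ kills $S$ and lowers weights by at least $r$.

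\begin{lem} \label{Halving}
We have $g(n,d) \le 2g(n/2,d/2)+\sqrt{2n}+1$.
\end{lem}

\begin{proof}
For $r \ge 1$, assign \textit{level} $r$ to $\partial_{u^r}$ and $\partial_{xu^r}$. Given $X$, choose a possibly empty product $\Theta$ of these operators with $\Theta X \ne 0$ and with the largest possible total level $w$. Note that $w \le \wt X\le n$. Among such products, choose one with the fewest factors. The identities
\begin{equation*}
\partial_{u^r}^2=\partial_{u^{2r}} \hspace{0.5cm}\text{and}\hspace{0.5cm} \partial_{xu^r}^2=\partial_{xu^{2r}}+\partial_{u^{2r+1}}
\end{equation*}
show that $\Theta$ has no repeated factor. Hence at most $\sqrt{2n}$ of its factors have the form $\partial_{xu^r}$. It follows that $Y=\Theta X$ satisfies
\begin{equation} \label{YBounds}
\wt Y \le \wt X-w \hspace{0.5cm}\text{and}\hspace{0.5cm} v(\ev Y) \ge v(\ev X)-2w-\sqrt{2n}.
\end{equation}

By maximality, $Y$ is killed by $\partial_\varphi$ for every multiple $\varphi$ of $u$. The expansions of such a $\varphi$ at $0$ and at $1$ can be prescribed independently to any finite order, subject to having no constant term. Therefore the coefficients of $Y$ are killed by
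\begin{equation*}
\sum_{i \ge r} a_{i-r}\frac{\partial}{\partial a_i} \hspace{0.5cm}\text{and}\hspace{0.5cm} \sum_{i \ge r} b_{i-r}\frac{\partial}{\partial b_i}
\end{equation*}
for all $r \ge 1$, where $a_0=b_0=1$. By downward induction on $r$ all their partial derivatives vanish, so they are squares.

We may thus write $Y=Z_0^2+SZ_1^2$, and then $\partial_x Y=SZ_1^2$. Let $Z=Z_1$ if this is nonzero, and let $Z=Z_0$ otherwise. Then $Z$ is nonzero of degree at most $d/2$ in $S$, and
\begin{equation*}
2\wt Z \le \wt Y \hspace{0.5cm}\text{and}\hspace{0.5cm} 2v(\ev Z) \ge v(\ev Y)-1.
\end{equation*}
Combining this with \eqref{YBounds} proves the lemma.
\end{proof}

\begin{prop} \label{Upper}
For $1 \le d \le n$, we have $g(n,d) \le 6\,G(n,d)$.
\end{prop}

\begin{proof}
If $n \ge d^4$, this follows from Lemma \ref{Base}. Otherwise $G=(nd^2)^{1/3}$ satisfies $d \le G \le d^2$. Choose $k \ge 0$ with $2^k \le d^2/G<2^{k+1}$. Applying Lemma \ref{Halving} $k$ times and then Lemma \ref{Base}, we get
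\begin{equation*}
g(n,d) \le \frac{d^2}{2^{k+1}}+\frac{d}{2}+(2+\sqrt{2})\sqrt{2^kn}+2^k.
\end{equation*}
Since $2^kn \le G^2$ and $2^k \le G$, the right-hand side is at most $(9/2+\sqrt{2})G<6G$.
\end{proof}

This proves the upper bounds in Theorems \ref{OrderIntro} and \ref{PowerIntro}.

\section{Lower bounds for intervals} \label{IntervalSection}

\subsection{Counting conditions}

The first lemma shows that the condition $v(J\xi)>D$ amounts to at most $\sum_{i \le D}\dim\Nn_i$ linear equations on $\xi$.

\begin{lem} \label{Leading}
For every nonzero $\xi \in \B$, the leading term of $J\xi$ lies in $\Nn_*$.
\end{lem}

\begin{proof}
If $v(J\xi)$ is at least twice the top dimension of $\xi$, this follows from Proposition \ref{Realization} with $m=v(J\xi)$. This applies to $\zeta^N$, and to $\xi\zeta^N$ for arbitrary $\xi$ and large $N$. So the leading term of $J\xi$ is a quotient of two elements of $\Nn_*$. It lies in $\Nn_*$, because $\F[c]$ is a polynomial ring over $\Nn_*$.
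\end{proof}

We compare the numbers of unknowns and equations by evaluating their generating functions at one real point.

\begin{lem} \label{Counting}
Let $W(t)=\sum_{n\ge 0} W_nt^n$ and $R(t)=\sum_{n\ge 0} R_nt^n$ have non-negative coefficients. Suppose that at some $0<t<1$ we have $R(t) \le \frac{3}{4}W(t)$ and $0<tW'(t) \le \mu W(t)<\infty$. Then $W_n>R_n$ for some $n \le 4\mu$.
\end{lem}

\begin{proof}
By Markov's inequality, $\sum_{n \le 4\mu}W_nt^n>\frac{3}{4}W(t) \ge R(t)$.
\end{proof}

We will use this together with two elementary estimates. First, for $t=e^{-1/L}$ we have
\begin{equation} \label{Mean}
t\frac{d}{dt}\log\prod_{i \ge 1}\frac{1}{1-t^i}=\sum_{i \ge 1}\frac{i}{e^{i/L}-1} \le \int_0^\infty \frac{x\,dx}{e^{x/L}-1}=\frac{\pi^2}{6}L^2,
\end{equation}
and the same bound holds for any subproduct. Second, let $V(s)=\sum V_is^i$ have non-negative coefficients, and put $R_n=\sum_{i \le 2n+\ell}V_i$ for a real number $\ell$. Summing geometric series gives
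\begin{equation} \label{Cumulative}
R(t) \le \frac{t^{-\ell/2}}{1-t}\,V(\sqrt{t}).
\end{equation}

\subsection{Proof of the lower bound}

Let
\begin{equation*}
P(t)=\prod_{i \in I}\frac{1}{1-t^i}
\end{equation*}
be the Hilbert series of $\Nn_*$. That of $\B$ is $H(t)=P(t)\prod_{r \ge 1}(1-t^r)^{-1}$.

\begin{prop} \label{Interval}
For every $d \ge 256$, there exist $n \le d^4$ and a nonzero $\xi \in \B_{n-d} \oplus \dots \oplus \B_n$ with $v(J\xi)>2n+d^2/256$.
\end{prop}

\begin{proof}
The set $I$ consists of the positive even integers and the numbers $2r+1$ with $r \in I$. Hence
\begin{equation*}
\frac{P(\sqrt{t})}{H(t)}=\prod_{r \in I}\rho_r, \hspace{0.5cm}\text{where}\hspace{0.5cm} \rho_r=\frac{1-t^r}{1-t^{r+1/2}}.
\end{equation*}
Since $\rho_r$ increases with $r$, we have $\rho_r^2 \le \rho_r\rho_{r+1/2}=(1-t^r)/(1-t^{r+1})$, and so $\prod_{r \ge 1}\rho_r \le \sqrt{1-t}$. We also have $\rho_r \ge 2r/(2r+1)$, and the product of these lower bounds over $r=1,3,7,\dots$ is $1/2$. Therefore
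\begin{equation*}
P(\sqrt{t}) \le 2\sqrt{1-t}\,H(t).
\end{equation*}

Put $L=d^2/256 \ge d$ and $t=e^{-1/L}$. Let $W_n$ be the dimension of $\B_{n-d} \oplus \dots \oplus \B_n$, and let $R_n=\sum_{i \le 2n+L}\dim\Nn_i$. Then $W(t)=(1+t+\dots+t^d)H(t)$, and \eqref{Cumulative} gives
\begin{equation*}
\frac{R(t)}{W(t)} \le \frac{2e^{1/2}\sqrt{1-t}}{1-t^{d+1}} \le \frac{4/\sqrt{L}}{d/(2L)}=\frac{1}{2}.
\end{equation*}
By \eqref{Mean}, we have $tW'/W \le d+\pi^2L^2/3 \le 4L^2$. Lemma \ref{Counting} gives $n \le 16L^2 \le d^4$ with $W_n>R_n$. The result now follows from Lemma \ref{Leading}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OrderIntro}]
The upper bound is Proposition \ref{Upper}. By Proposition \ref{Realization}(ii), it remains to find a nonzero $\xi' \in \B_{n-d} \oplus \dots \oplus \B_n$ with $v(J\xi') \ge 2n+2^{-11}G$. Write
\begin{equation} \label{DefD}
G(n,d)=dD, \hspace{0.5cm}\text{where}\hspace{0.5cm} D=\min\{d,(n/d)^{1/3}\}.
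\end{equation}
If $D<512$, take $\xi'=\zeta^N\lambda_{n-2N}$ with $N=\lfloor (d-1)/2\rfloor$. Then $v(J\xi')-2n \ge N \ge d/4 \ge 2^{-11}G$.

If $D \ge 512$, put $d_0=\lfloor D/2\rfloor$ and $N=\lfloor (d-1)/d_0\rfloor$, so that $d/2 \le Nd_0 \le d-1$. Let $n_0$ and $\xi$ be given by Proposition \ref{Interval} for $d_0$. We have $Nn_0 \le dD^3 \le n$, so we may take $\xi'=\xi^N\lambda_{n-Nn_0}$. Then
\begin{equation*}
v(J\xi')-2n \ge \frac{Nd_0^2}{256} \ge \frac{1}{256}\cdot\frac{d}{2}\cdot\frac{D}{4}=2^{-11}G. \qedhere
\end{equation*}
\end{proof}

\section{Gaps which are powers of two} \label{PowerSection}

Throughout this section $d=2^p$ with $p \ge 1$, and $\alpha(i)$ denotes the number of ones in the binary expansion of $i$. We restrict the count of Section \ref{IntervalSection} to a subspace of $\B_n \oplus \B_{n-d}$ on which most of the equations hold automatically.

\subsection{A subring of $\Lambda$}

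For a power series $H(x)$ with constant term $1$ and $k \ge 1$, define
\begin{equation*}
\Delta^kH(x_1,\dots,x_k)=\prod_{K \subset \{1,\dots,k\}}H\Bigl(\sum_{l \in K}x_l\Bigr)^{(-1)^{k-|K|}} \hspace{0.5cm}\text{and}\hspace{0.5cm} e_k=2^{\max\{0,\,p+1-k\}}.
\end{equation*}
In each degree, $Q(x)Q(x+1)$ is a polynomial in $x$ invariant under $x \mapsto x+1$. So there is a series $Z(u)=\sum Z_iu^i$ over $\Lambda$ with
\begin{equation*}
Z(x^2+x)=\frac{Q(x)Q(x+1)}{Q(1)}.
\end{equation*}
Comparing the highest powers of $x$ in each degree shows that $Z_i$ has leading term $c_i^2$.

\begin{defn}
Let $\E \subset \Lambda$ be the closed subring generated by the coefficients of $Z(u)$ and of $(\Delta^kQ)^{e_k}$ for all $k \ge 1$. Let $\gr\E \subset \F[c]$ be the span of the leading terms of its elements.
\end{defn}

Taking $k=1$, we see that $\E$ contains the $d^{\text{th}}$ power of every element of $\Lambda$. We abbreviate the derivation $\partial_{x^i}$ of Section \ref{RootSection} to $\partial_i$.

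\begin{prop} \label{Killed}
If $\alpha(i) \le p$, then $\partial_i$ kills $\gr\E$.
\end{prop}

\begin{proof}
We first treat $i<d$. Let $\theta$ be a variable, and let $\sigma=\sum_i\theta^i\sigma_i$ be the continuous ring homomorphism $\Lambda\to\Lambda[\![\theta]\!]$ with $\sigma Q(x)=(1+\theta x)Q(x)$. The operator $\sigma_i$ is homogeneous of degree $-i$.

The sums $\sum_{l \in K}x_l$ with $|K|$ even form an $\F$-vector space $E$ of dimension $k-1$, and those with $|K|$ odd form its coset $x_1+E$. The polynomial $\Phi(X)=\prod_{a \in E}(X+a)$ is additive of degree $2^{k-1}$, so $\Phi(X+x_1)=\Phi(X)+\Phi(x_1)$. Setting $X=1/\theta$ gives
\begin{equation*}
\Delta^k(1+\theta x) \equiv 1 \mod \theta^{2^{k-1}}.
\end{equation*}
Hence $\sigma$ fixes $(\Delta^kQ)^{e_k}$ modulo $\theta^d$. We also have $\sigma Z(u)=(1+\rho u)Z(u)$, where $\rho=\theta^2/(1+\theta)$. It follows that for $y \in \E$, the series $\sigma y$ is congruent modulo $\theta^d$ to a polynomial in $\rho$ over $\Lambda$.

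For odd $i<d$, this expresses $\sigma_iy$ as an $\F$-linear combination of the $\sigma_ly$ with $l<i$. Thus $v(\sigma_iy)>v(y)-i$, and so $\sigma_i$ kills the leading term $\bar{y}$ of $y$. By the chain rule,
\begin{equation*}
\sum_{i \ge 1}\theta^{i-1}\sigma(\partial_i\bar{y})=\frac{d}{d\theta}\,\sigma\bar{y} \equiv 0 \mod \theta^{d-1}.
\end{equation*}
Induction on $i$ now gives $\partial_i\bar{y}=0$ for all $i<d$.

Next, consider the continuous homomorphism $\Lambda \to \Lambda[\![\theta]\!]$ which sends $Q(x)$ to $Q(x+\theta u)$. The map $x \mapsto x+\theta u$ is additive, fixes $1$, and sends $u$ to $(1+\theta)u+\theta^2u^2$. So this homomorphism sends $\E$ into $\E[\![\theta]\!]$. If we give $\theta$ degree one, its lowest part is the degree-preserving homomorphism $\psi$ with $\psi Q(x)=Q(x+\theta x^2)$. Therefore $\psi(\gr\E) \subset (\gr\E)[\theta]$.

Extend $\psi$ to an automorphism of $\F[c][\theta]$ fixing $\theta$. Applying both sides to $Q(x)$ shows that
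\begin{equation*}
\partial_i \circ \psi=\psi \circ \sum_{a}\binom{i}{a}\theta^a\partial_{i+a}.
\end{equation*}
Hence if $\partial_i$ kills $\gr\E$ and $2^b$ occurs in the binary expansion of $i$, then $\partial_{i+2^b}$ kills $\gr\E$ too. Every $i$ with $\alpha(i)=k \le p$ is obtained from $2^k-1<d$ by such steps, moving the highest digit first.
\end{proof}

\subsection{Removing the Wu relations}

Define $\pi_i \in \F[c]$ and $\kappa_r \in \E$ by
\begin{equation*}
\frac{Q'(x)}{Q(x)}=\sum_{i \ge 1}\pi_ix^{i-1} \hspace{0.5cm}\text{and}\hspace{0.5cm} \frac{Z'(u)}{Z(u)}=\sum_{r \ge 1}\kappa_ru^{r-1}.
\end{equation*}
The $\pi_i$ are the Newton polynomials modulo $2$. Thus $\pi_{2i}=\pi_i^2$, and $\pi_i \equiv c_i$ modulo decomposables for odd $i$. Since $du/dx=1$, we have
\begin{equation*}
\sum_r\kappa_ru^{r-1}=\sum_i\pi_i\bigl(x^{i-1}+(x+1)^{i-1}\bigr).
\end{equation*}
Let $r$ be odd. As a polynomial in $u$, the factor $x^{i-1}+(x+1)^{i-1}$ has degree less than $r-1$ for $i<2r$, and it is monic of degree $r-1$ for $i=2r$ and $i=2r+1$. Hence
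\begin{equation} \label{Kappa}
\kappa_r \equiv \pi_r^2+\pi_{2r+1} \mod \Lambda^{>2r+1}.
\end{equation}
Now define
\begin{equation*}
\eta_1=1+\ev\beta=\sum_{i \ge 1}\pi_i \hspace{0.5cm}\text{and}\hspace{0.5cm} \eta_{k+1}=\eta_k^2+\kappa_{2^k-1},
\end{equation*}
and let $\ida \subset \Lambda$ be the closed ideal generated by the $\eta_k$. By \eqref{Kappa} and induction, $\eta_k$ has leading term $\pi_{2^k-1}$. Since $\eta_1^d \in \E$, we have $\eta_k \in \E$ for $k>p$.

\begin{lem} \label{Slice}
If $\xi \in \B$ and $J\xi \in \ida+\Lambda^{>D}$, then $v(J\xi)>D$.
\end{lem}

\begin{proof}
By Thom's theorem, $\F[c]$ is the polynomial ring over $\Nn_*$ on the $\pi_{2^k-1}$. The continuous $\Nn_*$-algebra automorphism of $\Lambda$ with $\pi_{2^k-1} \mapsto \eta_k$ preserves leading terms. So the leading terms of elements of $\ida$ lie in the ideal $(\pi_1,\pi_3,\pi_7,\dots)$, which meets $\Nn_*$ only in zero. The result follows from Lemma \ref{Leading}.
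\end{proof}

Put $\epsilon_i=2$ if $\alpha(i) \le p$ and $\epsilon_i=1$ otherwise, and define
\begin{equation*}
V(s)=\sum_iV_is^i=\prod_{i \in I}\frac{1}{1-s^{\epsilon_ii}}.
\end{equation*}

\begin{lem} \label{Conditions}
The image of $\E$ in $\Lambda/(\ida+\Lambda^{>D})$ has dimension at most $\sum_{i \le D}V_i$.
\end{lem}

\begin{proof}
Order the monomials of each degree lexicographically, comparing the exponents of the variables of largest index first. The \textit{leading monomial} of $y\in\Lambda$ is the largest monomial in its leading term $\bar{y}$.

We have $\partial_i=\sum_{l \ge i}c_{l-i}\,\partial/\partial c_l$, where $c_0=1$. If the leading monomial $\mu$ has odd exponent in $c_i$, then $\mu/c_i$ occurs in $\partial_i\bar{y}$. Indeed, it could only be cancelled by a term coming from $\mu c_l/(c_ic_{l-i})$ with $l>i$, and this monomial is larger than $\mu$. By Proposition \ref{Killed}, the leading monomial of any element of $\E$ is therefore a product of the $c_i^{\epsilon_i}$.

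For each $i$, we choose $g_i \in \E$ with leading monomial $c_i^{\epsilon_i}$ as follows.
\begin{itemize}
\item If $i \in I$ and $\alpha(i) \le p$, take $g_i=Z_i$.
\item If $i \in I$ has binary expansion $2^{r_1}+\dots+2^{r_k}$ with $k>p$, let $g_i$ be the coefficient of $\prod_l x_l^{2^{r_l}}$ in $\Delta^kQ$. This is homogeneous, and it is congruent to $c_i$ modulo decomposables because the corresponding multinomial coefficient is odd.
\item If $i=2^k-1$, take $g_i=\kappa_i$ for $k \le p$ and $g_i=\eta_k$ for $k>p$.
\end{itemize}
Cancelling leading monomials one at a time, we see that $\E$ is spanned modulo $\Lambda^{>D}$ by the monomials in the $g_i$ with $v\le D$. Since $g_i \in \ida$ for $i \notin I$, the result follows.
\end{proof}

\subsection{The fixed data}

For $r \ge 2$ with binary expansion $2^{r_1}+\dots+2^{r_k}$, let $F_r=\prod_l\RP^{2^{r_l}}$, with tautological line bundles $L_1,\dots,L_k$. Define
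\begin{equation*}
\beta_r=\Bigl[F_r,\ TF_r+\prod_{l=1}^k(L_l-1)\Bigr] \in \B_r.
\end{equation*}
Let $\A \subset \B$ be the graded subring generated by all classes $[F,TF]$, together with the powers $\beta_r^{e_{\alpha(r)}}$ for $r \ge 2$.

\begin{lem} \label{Subring}
We have $\ev(\A) \subset \E$. The element $\beta$ is transcendental over $\A$, and the Hilbert series of $\A$ is
\begin{equation*}
U(t)=P(t)\prod_{w \in \Ss}\frac{1}{1-t^w}, \hspace{0.5cm}\text{where}\hspace{0.5cm} \Ss=\{w>d : \alpha(w-1) \ge p\}.
\end{equation*}
\end{lem}

\begin{proof}
The coefficients of $\ev(A(x)B(x))=Z(x^2+x)/(1+x)$ lie in $\E$, and hence so does $\ev[F,TF]$. Next, $\beta_r$ is a polynomial over $\F$ in the coefficients of $AB$ and of $\Delta^kB$, where $k=\alpha(r)$. We have
\begin{equation*}
\ev\Delta^kB=\frac{\Delta^{k+1}Q(x_1,\dots,x_k,1)\cdot\Delta^kQ(x_1,\dots,x_k)}{\Delta^k(1+x)}.
\end{equation*}
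Since $e_{k+1}$ divides $e_k$, the $e_k^{\text{th}}$ powers of the coefficients of this series lie in $\E$. This proves the first statement.

Modulo the decomposables of $\Pp$, we have $[F,TF] \equiv a_i+b_i$ when $F$ is a polynomial generator of $\Nn_*$ of dimension $i$. By the multinomial coefficient used above, $\beta_r$ is congruent to $b_r$ plus a multiple of $a_r+b_r$. So these classes and $\beta=b_1$ are algebraically independent.

Finally, for odd $q$ we have $\alpha(2^bq-1)=b+\alpha(q)-1$. Hence $r \mapsto re_{\alpha(r)}$ is a bijection from the positive integers to $\{w : \alpha(w-1) \ge p\}$. It sends $1$ to the smallest element $d$.
\end{proof}

\begin{prop} \label{Criterion}
Let
\begin{equation*}
W(t)=\sum_nW_nt^n=\frac{1+t^d}{1-t}\,U(t).
\end{equation*}
If $W_n>\sum_{i \le D}V_i$, then there is a nonzero $\xi \in \B_n \oplus \B_{n-d}$ with $v(J\xi)>D$. If moreover $D \ge 2n$, then both components of $\xi$ are nonzero.
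\end{prop}

\begin{proof}
By Lemma \ref{Subring}, the elements
\begin{equation*}
\xi=\sum_{k \le n}\beta^{n-k}X_k+\sum_{k \le n-d}\beta^{n-d-k}Y_k, \hspace{0.8cm} X_k,Y_k \in \A_k,
\end{equation*}
form a space of dimension $W_n$. Since $\ev\beta \equiv 1$ modulo $\ida$, we have
\begin{equation*}
Q(1)^nJ\xi \equiv \sum_k\ev X_k+Q(1)^d\sum_k\ev Y_k \mod \ida,
\end{equation*}
and the right-hand side lies in $\E$. By Lemma \ref{Conditions}, some nonzero $\xi$ has $J\xi \in \ida+\Lambda^{>D}$, and we apply Lemma \ref{Slice}. The last statement is the case $d=0$ of Proposition \ref{Quadratic}.
\end{proof}

To compare $U$ and $V$, write $V(s)=P(s^2)\prod(1+s^i)$, where the product is over $i \in I$ with $\alpha(i)>p$. Group the factors by the odd part $2w-1$ of $i$, so that $\alpha(w-1) \ge p$. If $w$ is not a power of two, the group contributes $(1-s^{2w-1})^{-1}$. If $w$ is a power of two, then $2w-1 \notin I$, and the group contributes $(1-s^{4w-2})^{-1}$. Replacing $w$ by $2w$ as the index in the second case, we get
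\begin{equation} \label{Ratio}
\frac{V(s)}{U(s^2)}=\prod_{w \in \Ss}\frac{1-s^{2w}}{1-s^{2w-\delta_w}}, \hspace{0.5cm}\text{where}\hspace{0.5cm}
\delta_w=
\begin{cases}
2, & w \text{ is a power of } 2, \\
1, & \text{otherwise}.
\end{cases}
\end{equation}

\subsection{The gap four} \label{FourSection}

\begin{proof}[Proof of Theorem \ref{FourIntro}]
Take $p=2$, so that $\Ss$ consists of the $w \ge 6$ for which $w-1$ is not a power of two. Put $s=0.925$ and $t=s^2=0.855625$. The factors of \eqref{Ratio} with $w \le 16$ have product
\begin{equation*}
\frac{(1-s^{12})(1-s^{16})(1-s^{20})(1-s^{22})(1-s^{24})(1-s^{26})(1-s^{28})(1-s^{32})}{(1-s^{11})(1-s^{13})(1-s^{19})(1-s^{21})(1-s^{23})(1-s^{25})(1-s^{27})(1-s^{29})}<1.3066.
\end{equation*}
The numbers $q_i=(1-s^{i+1})/(1-s^i)$ decrease to $1$. So the product of the remaining factors is at most
\begin{equation*}
\prod_{w \ge 18}q_{2w-1}\prod_{k \ge 6}q_{2^k-2} \le (1-s^{34})^{-1/2}\prod_{k \ge 6}q_{2^k-2}<1.0373\cdot 1.001.
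\end{equation*}
Hence $V(s)<1.357\,U(t)$. Keeping only the factors with $i=11,13,19,21,23$, we also find
\begin{equation*}
\frac{V(-s)}{V(s)}=\prod_{\substack{i \in I \text{ odd} \\ \alpha(i)>2}}\frac{1-s^i}{1+s^i}<0.06.
\end{equation*}

Let $R_n=\sum_{i \le 2n+2}V_i$. Then
\begin{align*}
(1-t)R(t) &\le \frac{1}{t}\sum_iV_it^{\lceil i/2\rceil}=\frac{1}{t}\Bigl(\frac{1+s}{2}\,V(s)+\frac{1-s}{2}\,V(-s)\Bigr) \\
&<\frac{0.965\cdot 1.357}{0.855625}\,U(t)<1.531\,U(t).
\end{align*}
On the other hand, $(1-t)W(t)=(1+t^4)U(t)>1.535\,U(t)$. Therefore $W_{n_0}>R_{n_0}$ for some $n_0$. Proposition \ref{Criterion} gives $\xi \in \B_{n_0} \oplus \B_{n_0-4}$, with both components nonzero, such that $v(J\xi) \ge 2n_0+3$. For $n \ge n_0+4$, we apply Proposition \ref{Realization}(ii) to $\xi\gamma_{n-n_0}$.
\end{proof}

\subsection{Large gaps}

Few integers with much fewer than $2p$ binary digits have $p$ ones. So $\Ss$ is sparse almost up to $d^2$, and this keeps \eqref{Ratio} close to $1$.

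\begin{prop} \label{Large}
There is a $p_1\ge 3$ such that for $p \ge p_1$ and $d=2^p$, there exist $n \le d^4/4$ and $\xi \in \B_n \oplus \B_{n-d}$, with both components nonzero, such that
\begin{equation*}
v(J\xi) \ge 2n+2^{-5\sqrt{p\log p}}\,d^2.
\end{equation*}
\end{prop}

\begin{proof}
Put $K=2p-\lceil 4\sqrt{p\log p}\,\rceil$, $L=2^{K-3}$ and $t=e^{-1/L}$. By \eqref{Ratio} and the inequality $e^x-1 \ge xe^{x/2}$ for $x\ge 0$, we have
\begin{equation*}
\log\frac{V(\sqrt{t})}{U(t)} \le \sum_{\alpha(r) \ge p}\log\frac{1-t^{r+1}}{1-t^r} \le \sum_{\alpha(r) \ge p}\frac{1}{L(e^{r/L}-1)} \le \sum_{\alpha(r) \ge p}\frac{e^{-r/2L}}{r}.
\end{equation*}
The terms with $r \ge 2^K$ contribute at most $2^{-K}e^{-4}\cdot 4L<0.01$. For $k<K$, the terms with $2^k \le r<2^{k+1}$ contribute at most the probability of at least $p-1$ heads in $K$ tosses of a fair coin. By Hoeffding's inequality \cite{Hoeffding}, for large $p$ this is at most
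\begin{equation*}
\exp\Bigl(-\frac{2(p-1-K/2)^2}{K}\Bigr) \le \exp\Bigl(-\frac{(2\sqrt{p\log p}-1)^2}{p}\Bigr) \le p^{-3}.
\end{equation*}
There are at most $2p$ such values of $k$. So $V(\sqrt{t}) \le 1.02\,U(t)$ for large $p$. Since $L/d \to \infty$, we may also assume that $t^d \ge 0.9$.

Let $R_n=\sum_{i \le 2n+L/2}V_i$. By \eqref{Cumulative} and \eqref{Mean}, we have
\begin{equation*}
\frac{R(t)}{W(t)} \le \frac{1.02\,e^{1/4}}{1.9}<\frac{3}{4} \hspace{0.5cm}\text{and}\hspace{0.5cm} \frac{tW'(t)}{W(t)} \le d+L+\frac{\pi^2}{3}L^2 \le 4L^2.
\end{equation*}
Lemma \ref{Counting} gives $n \le 16L^2 \le d^4/4$ with $W_n>R_n$. The result follows from Proposition \ref{Criterion}, because $L/2 \ge 2^{-5\sqrt{p\log p}}d^2$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PowerIntro}]
The upper bound is Proposition \ref{Upper}. Write $G=dD$ as in \eqref{DefD}, and choose $d_0=2^{p_0}$ with $d_0 \le D<2d_0$. Then $p_0 \le p$. Since $\B$ has characteristic two, raising to a power of two preserves the property of having exactly two nonzero components.

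If $p_0<p_1$, take $\xi'=\zeta^{d/2}\gamma_j$. Then $v(J\xi')-2n \ge d/2 \ge 2^{-p_1-1}G$.

If $p_0 \ge p_1$, let $n_0$ and $\xi$ be given by Proposition \ref{Large} for $d_0$, and put $N=d/d_0$. We have $Nn_0 \le dd_0^3/4 \le n/4$ and $n\ge 8$, so $n-Nn_0 \ge 4$. Take $\xi'=\xi^N\gamma_{n-Nn_0}$. Then
\begin{equation*}
v(J\xi')-2n \ge 2^{-5\sqrt{p\log p}}\,dd_0 \ge 2^{-5\sqrt{p\log p}-1}\,G.
\end{equation*}
In both cases $\xi' \in \B_n \oplus \B_j$ has two nonzero components, and Proposition \ref{Realization}(ii) gives the required involution.
\end{proof}

\end{document}
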